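\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\WIS}{\textsc{Weighted Independent Set}}

\title{The Constant in the Exponent for Independent Set\\ Parameterized by Rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Korhonen and Nederlof proved that the Exponential Time Hypothesis excludes a $2^{o(k^2)}n^{O(1)}$ time algorithm for \IS{} on graphs of rank-width $k$. We determine the leading constant in the exponent for pure dynamic programming, without any hypothesis: the optimal dependence on $k$ is $2^{k^2/3\pm O(k)}$ for rank-width and $2^{k^2/4\pm O(k)}$ for linear rank-width. The first upper bound improves the $2^{k^2/2+O(k)}$ bound of Bui-Xuan, Telle and Vatshelle. The constant $1/4$ is optimal for all algorithms under the Strong Exponential Time Hypothesis for clauses of unrestricted width. The constant $1/3$ is optimal for combinatorial algorithms under the combinatorial clique hypothesis. Finally, we use fast matrix multiplication to get below $1/3$, with a randomized $2^{(5/16+\eps)k^2}n^{O(1)}$ time algorithm for a given rank decomposition of width $k$.
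\end{abstract}

\section{Introduction}

Rank-width, defined by Oum and Seymour~\cite{OS}, measures how well a graph can be split recursively along cuts of small rank over $\F$. It can be small on dense graphs and still supports dynamic programming. For \IS, Bui-Xuan, Telle and Vatshelle~\cite{BTV} observed that only the subspace spanned by a partial solution matters across a cut. A space of dimension $k$ has $2^{k^2/4+O(k)}$ subspaces. Their algorithm combines all pairs of subspaces at each node of a given decomposition of width $k$, and so runs in time $2^{k^2/2+O(k)}n^{O(1)}$.

Bergougnoux, Korhonen and Nederlof~\cite{BKN} proved that the exponent has to be quadratic under the Exponential Time Hypothesis (ETH), even for linear rank-width. Liu and Meng~\cite{LM} obtained such bounds for domination problems. Two recent preprints announce that ETH is false~\cite{ETH1,ETH2}, and Molter~\cite{Mol} has recovered the quadratic bound for \IS{} from $\mathrm{FPT}\ne\mathrm{W}[1]$. These results give the order of the exponent. They leave its leading constant open, and they do not distinguish rank-width from linear rank-width.

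Our main theorem gives both constants for \emph{pure dynamic programming}, that is, for algorithms that apply a weight-independent sequence of $\max$ and $+$ operations to the vertex weights. Such algorithms are modelled by tropical circuits. The algorithm of~\cite{BTV} is of this kind, and the model has been studied for treewidth by Korhonen~\cite{Kor} and for pathwidth by Kluk and Nederlof~\cite{KN}.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph of rank-width at most $k$ has a tropical circuit for \WIS{} of size $2^{k^2/3+O(k)}n$. For every $k\ge4$ there is a graph of rank-width at most $k$ with $O(2^k)$ vertices for which every such circuit has size at least $2^{k^2/3-O(k)}$. Both statements hold for linear rank-width with $1/4$ in place of $1/3$.
\end{theorem}

The lower bounds are unconditional and allow the circuit to ignore the decomposition. They show that, in this model, branching in the decomposition raises the constant from $1/4$ to $1/3$.

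The same constants appear as conditional lower bounds for the unweighted problem. We write CNF-SETH for the hypothesis that there is no $\eps>0$ such that satisfiability of formulas with $v$ variables and $m$ clauses of \emph{unrestricted width} can be decided in time $2^{(1-\eps)v}m^{O(1)}$. It is not known to be affected by the refutation of ETH~\cite{After}. The combinatorial clique hypothesis (see~\cite{ABV}) says that there are no $\eps>0$ and $t\geq 3$ for which a combinatorial algorithm finds a $t$-clique in an $N$-vertex graph in time $O(N^{(1-\eps)t})$. The word ``combinatorial'' is informal, so we state the underlying implication.

\begin{theorem}\label{thm:cond}
Suppose that a decomposition of width $k$ is part of the input.
\begin{enumerate}
\item For linear decompositions, \WIS{} can be solved in time $2^{k^2/4+O(k)}n^{O(1)}$. Unless CNF-SETH fails, \IS{} has no $2^{(1/4-\eps)k^2}n^{O(1)}$ time algorithm for any $\eps>0$.
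\item For arbitrary rank decompositions, \WIS{} can be solved in time $2^{k^2/3+O(k)}n^{O(1)}$. A $2^{ck^2}n^{O(1)}$ time algorithm for \IS{} yields, by a combinatorial reduction, an $O(N^{3ct+b})$ time algorithm for $t$-\textsc{Clique} for every fixed $t$ divisible by $3$, where $b$ does not depend on $t$.
\end{enumerate}
\end{theorem}

The first item sharpens what is already latent in earlier work. Its algorithm is the linear case of~\cite{BTV}, and the construction of~\cite{BKN} stores $d^2$ bits in a cut of rank $2d+O(1)$. The constant $1/3$ requires new arguments in both directions.

\paragraph{Fast Matrix Multiplication.}
One might now expect $1/3$ to be optimal for all algorithms. We show that it is not.

\begin{theorem}\label{thm:mm}
Let $\omega\in[2,3]$ be such that Boolean $N\times N$ matrices can be multiplied in time $O(N^\omega)$. Given a rank decomposition of width $k$, \IS{} can be solved with error probability at most $1/3$ in time $2^{(1/4+\omega/36)k^2+O(k)}n^{O(1)}$.
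\end{theorem}

Any $\omega<3$ gives a constant below $1/3$. The recent bound of $9/4$ on the matrix multiplication exponent~\cite{MM,Li} gives $5/16+\eps$. For unrestricted algorithms on rank decompositions we thus fall short of a tight result: under CNF-SETH the constant lies between $1/4$ and $5/16$.

\paragraph{Our Method.}
A node of a rank decomposition splits the graph into three parts. An independent set spans one subspace for each part, and the three subspaces are pairwise orthogonal under bilinear forms given by the graph. Only inclusion-wise maximal triples matter. We show that there are at most $2^{k^2/3+O(k)}$ of them, whatever the forms are.

For the lower bounds we encode assignments by subspaces, as in~\cite{BKN}. The new point is a choice of three forms for which a triple stores three independent $k/3\times k/3$ matrices, with each part seeing two of them. The triple then holds $k^2/3$ bits, although no single cut carries more than about $k^2/4$. This is the pattern of the reductions to triangle detection in~\cite{NP,Wil}. The circuit bound refines the usual decomposition argument for monotone circuits~\cite{JS,Kor} by using all three sides of a gate.

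Dorn~\cite{Dorn} used matrix multiplication at the nodes of branch decompositions. In our setting a node does not directly give a matrix product of useful size. The orthogonality condition also distinguishes it from the span convolution studied by Perles and Weinstein~\cite{PW}. We instead cover the maximal triples by random blocks, each of which is a matrix product. In the hardest case there are about $2^{k^2/4}$ blocks of side $2^{k^2/36}$.

\paragraph{Organization.}
Section~\ref{sec:not} fixes notation, and Section~\ref{sec:triples} counts maximal triples. Section~\ref{sec:red} proves the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:cond}, and Section~\ref{sec:dp} proves their upper bounds. Theorem~\ref{thm:mm} is proved in Section~\ref{sec:mm}. Section~\ref{sec:conc} lists open questions.

\section{Notation}\label{sec:not}

\paragraph{Problem Statements.}
\IS{} asks for the largest size of a set of pairwise non-adjacent vertices. In \WIS{} each vertex $v$ has a weight $w_v\ge0$, and we maximize the total weight. Adding or comparing weights counts as one step.

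A \emph{tropical circuit} for a graph $G$ has inputs $w_v$, for $v\in V(G)$, and the constant $0$. Its gates compute the maximum or the sum of two arguments. It must output the maximum weight of an independent set for all nonnegative weights. Its \emph{size} is its number of gates.

\paragraph{Width parameters.}
The \emph{cut-rank} of $A\subseteq V(G)$ is the rank over $\F$ of the adjacency matrix between $A$ and $V(G)\setminus A$. A \emph{rank decomposition} is a tree of maximum degree three whose leaves are the vertices of $G$. Each tree edge splits $V(G)$ in two, and the \emph{width} is the largest cut-rank of such a split. A \emph{linear decomposition} is an ordering of $V(G)$, and its width is the largest cut-rank of a prefix. The minimum widths are the \emph{rank-width} and the \emph{linear rank-width}.

\paragraph{Linear algebra.}
All vector spaces are over $\F$, and $x\cdot y$ is the standard dot product. We use two standard facts. First, $\F^k$ has at most $4\cdot2^{r(k-r)}$ subspaces of dimension $r$. Reduced echelon forms let us list them, sample them and use them as table indices. The second fact is the minimum distance of Reed--Muller codes.

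\begin{lemma}[\cite{MS}]\label{lem:rm}
If a polynomial of degree at most $D$ over $\F$ is nonzero at some point of $\F^m$, then it is nonzero at a fraction at least $2^{-D}$ of all points.
\end{lemma}

\section{Structural Results on Triples of Orthogonal Subspaces}\label{sec:triples}

Throughout the paper, $(i,j,l)$ denotes a permutation of $(1,2,3)$.

\begin{definition}
A \emph{triad} of dimension $k$ consists of $k$-dimensional spaces $X_1,X_2,X_3$ and, for each pair $\{i,j\}$, an arbitrary bilinear form $\ip{x,y}=\ip{y,x}$ defined for $x\in X_i$ and $y\in X_j$. We write $x\perp y$ if $\ip{x,y}=0$. For $S\subseteq X_j\cup X_l$, let $S^{\perp i}$ be the space of vectors of $X_i$ orthogonal to all of $S$.

A \emph{triple} is a tuple $\tau=(U_1,U_2,U_3)$ of pairwise orthogonal subspaces $U_i\subseteq X_i$. It is \emph{maximal} if $U_i=(U_j\cup U_l)^{\perp i}$ for every $i$. Its \emph{type} is $u=(u_1,u_2,u_3)$, where $u_i=\dim U_i$.
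\end{definition}

Every triple is contained, componentwise, in a maximal one. The \emph{excess} of a type is $s=u_1+u_2+u_3-k$. A maximal triple has $u_i\ge k-u_j-u_l$, so its excess is nonnegative. For a type with $s\ge0$ we put
\[
h=\max\{0,k-2s\},\qquad \Delta=\max_i u_i-\min_i u_i,\qquad
\phi(u)=\frac{k^2}{4}+\max\Bigl\{0,\frac{h^2}{12}-\frac{\Delta^2}{4}\Bigr\}.
\]
Since $h\le k$, we have $\phi(u)\le k^2/3$. We bound the number of maximal triples by sampling them, which will also be useful in Section~\ref{sec:mm}.

\begin{lemma}\label{lem:sample}
There is a randomized polynomial-time procedure that, given a triad of dimension $k$, outputs each maximal triple with probability at least $2^{-\phi(u)-O(k)}$, where $u$ is the type of that triple.
\end{lemma}

\begin{proof}
Call $x\in X_i$ \emph{active} if $x^{\perp j}\ne X_j$ and $x^{\perp l}\ne X_l$. To \emph{contract} an active $x$, replace $X_i,X_j,X_l$ by $X_i/\{0,x\}$, $x^{\perp j}$ and $x^{\perp l}$. With the inherited forms, this is a triad of dimension $k-1$. A maximal triple with $x\in U_i$ becomes a maximal triple of the new triad, from which it is recovered by taking a preimage. Only $u_i$ changes, and it drops by one, so the excess is preserved.

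In each round the procedure takes one of four actions uniformly at random. For $i\in\{1,2,3\}$, action $i$ picks a uniform vector of $X_i$, contracts it if it is active, and gives up otherwise. The fourth action picks a random permutation $(i,j,l)$, a random dimension, and a uniform subspace $U_i\subseteq X_i$ of that dimension. It sets $U_j=U_i^{\perp j}$ and $U_l=(U_i\cup U_j)^{\perp l}$, undoes the contractions, and outputs the result.

Fix a maximal triple $\tau$ of type $u$ and excess $s$. We follow the runs that contract only vectors of $\tau$, and use primes for the current objects.

Suppose that some $U_i'$ contains an active vector, and take the least such $i$. The inactive vectors of $U'_i$ form a union of two proper subspaces, so at least a quarter of $U_i'$ is active. Hence the round contracts a vector of $U_i'$ with probability at least $2^{-4-(k'-u_i')}$. We \emph{charge} $k'-u_i'$ to this round.

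Suppose now that none of the three subspaces contains an active vector. A vector space is not the union of two proper subspaces. Thus, for each $l$, there is $j\neq l$ with $U'_l\perp X'_j$, and maximality gives $U'_j=(U_i')^{\perp j}$. It follows that $u_i'+u_j'\ge k'$, that is,
\begin{equation}\label{eq:small}
u'_l\le s\qquad\text{for every }l.
\end{equation}
It also follows that the fourth action recovers the triple from $U_i'$. Rename the indices so that this $i$ is $1$. The round outputs $\tau$ with probability $\Omega(1/(k+1))\cdot2^{-u_1'(k'-u_1')}$, and we charge $u_1'(k'-u_1')$ to it.

There are at most $k+1$ rounds. By backward induction on the rounds, it suffices to show that the total charge of every such run is at most $\phi(u)$.

Let $e(u)=u_1u_2+u_1u_3+u_2u_3$. A contraction in $U'_i$ lowers $e(u')-s(k'+s)$ by $u'_j+u'_l-s=k'-u'_i$, which is exactly its charge. Let $k'$ and $u'$ now be the final values. Using $k'+s=u_1'+u_2'+u_3'$, the total charge is
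\[
C=e(u)-s(k+s)-e(u')+s(k'+s)+u_1'(k'-u_1')=e(u)-sk-(s-u_2')(s-u_3').
\]
By~\eqref{eq:small},
\[
C\le e(u)-sk=\frac{k^2}{4}+\frac{(k-2s)^2}{12}-\frac16\sum_{i<j}(u_i-u_j)^2\le\frac{k^2}{4}+\frac{(k-2s)^2}{12}-\frac{\Delta^2}{4}.
\]
This settles the case $s\le k/2$. Let $s>k/2$. If $u_2,u_3\le s$, then $u'_2\le u_2$ and $u'_3\le u_3$ give
\[
C\le e(u)-sk-(s-u_2)(s-u_3)=u_1(k-u_1)\le k^2/4.
\]
Otherwise we may assume $u_2>s$, so that $z=u_1+u_3<k$. Then
\[
C\le e(u)-sk=u_1u_3+(k-z)(z-s)\le\frac{z^2}{4}+(k-z)\Bigl(z-\frac k2\Bigr)=\frac{k^2}{4}-\frac34(k-z)^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:count}
A triad of dimension $k$ has at most $2^{k^2/3+O(k)}$ maximal triples, and they can be listed deterministically in time $2^{k^2/3+O(k)}$.
\end{corollary}

\begin{proof}
The probabilities in Lemma~\ref{lem:sample} sum to at most one, which gives the count. Consider the graph on the disjoint union of $X_1,X_2,X_3$ whose edges are the pairs from different spaces with $\ip{x,y}=1$. It has $3\cdot2^k$ vertices, and its maximal independent sets are exactly the maximal triples. The maximal independent sets of any graph can be listed with delay polynomial in its size~\cite{TIAS}.
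\end{proof}

\section{Reduction for Independent Set}\label{sec:red}

\paragraph{High level description of the reduction.}
The graph has $r\in\{2,3\}$ \emph{arms}, and each pair of arms shares a $d\times d$ matrix. A maximum independent set selects, in each arm, all linear combinations of the rows that this arm sees. The edges between two arms force them to agree on their shared matrix. Two arms will give the constant $1/4$, and three arms will give $1/3$.

\paragraph{The construction.}
Let $d\ge1$. For $1\le i\le r$, let $X_i$ be a copy of $(\F^d)^r$, with elements written as $x=(x^1,\dots,x^r)$. For $x\in X_i$ and $y\in X_j$ with $i\ne j$, define
\[
\ip{x,y}=x^i\cdot y^i+x^j\cdot y^j .
\]
The graph $H_{r,d}$ has the disjoint union of the arms $X_i$ as its vertex set. Vertices $x,y$ in different arms are adjacent if $\ip{x,y}=1$. Distinct vertices $x,y\in X_i$ are adjacent if $x^i=y^i$. Each arm is therefore a disjoint union of $2^d$ cliques, one for each value of $x^i$.

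An \emph{assignment} $M$ is a family of matrices $M_{ij}\in\F^{d\times d}$ with $M_{ji}=M_{ij}^{T}$ and with every $M_{ii}$ the identity. There are $2^{\binom r2d^2}$ assignments. For a row vector $\lambda\in\F^d$, let
\[
x_i^M(\lambda)=(\lambda M_{i1},\dots,\lambda M_{ir})\in X_i,
\]
and let $I_M$ be the set of all these vertices.

\begin{lemma}\label{lem:assign}
The maximum independent sets of $H_{r,d}$ are exactly the sets $I_M$, and they have size $r2^d$. Moreover, a vector $x\in X_i$ is orthogonal to all of $I_M\setminus X_i$ if and only if $x=x_i^M(x^i)$.
\end{lemma}

\begin{proof}
For $x\in X_i$ and $j\ne i$ we have $\ip{x,x_j^M(\mu)}=(x^iM_{ij}+x^j)\cdot\mu$. This proves the last statement and shows that $I_M$ is independent. As $I_M$ meets every clique, it is maximum.

Conversely, a maximum independent set has one vertex $x_i(\lambda)$ in each clique, where $x_i(\lambda)^i=\lambda$. Independence gives $x_i(\lambda)^j\cdot\mu=\lambda\cdot x_j(\mu)^i$ for all $\lambda,\mu$. The left side is linear in $\mu$ and the right side is linear in $\lambda$. Both therefore equal $\lambda M_{ij}\mu^T$ for some matrix $M_{ij}$, and the set is $I_M$.
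\end{proof}

Let $\psi$ be a CNF formula with $m$ nonempty clauses whose variables are the entries of the matrices $M_{ij}$, $i<j$. We call $\psi$ \emph{local} if every clause $C$ has an index $i$ such that $C$ uses only entries of matrices $M_{ij}$ with $j\ne i$. For $r=2$, every formula is local.

For each clause $C$ of a local formula, we add a new clique $K_C$ to such an arm $i$. This clique contains a new copy of every $x\in X_i$ with the following property: for some $a$, $b$ and $j\ne i$, the vector $x^i$ is the $a$-th unit vector, and setting $M_{ij}[a,b]$ to the $b$-th entry of $x^j$ satisfies a literal of $C$. Adjacency between different arms is still given by $\ip{\cdot,\cdot}$, and no other edges are added. The resulting graph $G_\psi$ has at most $(r+m)2^{rd}$ vertices.

\begin{lemma}\label{lem:sat}
The graph $G_\psi$ has an independent set of size $r2^d+m$ if and only if $\psi$ is satisfiable.
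\end{lemma}

\begin{proof}
Such a set consists of some $I_M$ and one vertex from each $K_C$. By Lemma~\ref{lem:assign}, the vertex taken from $K_C$ is a copy of $x_i^M(\lambda)$ for a unit vector $\lambda$. Hence $M$ satisfies $C$. Conversely, if $M$ satisfies $\psi$, then each $K_C$ contains a copy of a vertex of $I_M$. Adding one such copy per clause to $I_M$ keeps it independent.
\end{proof}

\begin{lemma}\label{lem:width}
The graphs $H_{r,d}$ and $G_\psi$ have rank decompositions of width at most $rd+1$, computable in time polynomial in their size. For $r=2$ the decompositions are linear.
\end{lemma}

\begin{proof}
Order each arm clique by clique, and let $A$ be a prefix or a suffix of one arm. The edges from $A$ to the other arms depend linearly on a vector of dimension $rd$, so they contribute rank at most $rd$. The edges from $A$ to the rest of its own arm lie in one clique and contribute rank at most one. For $r=2$, concatenate the two orderings. For $r=3$, turn each ordering into a caterpillar and attach the three caterpillars to a common node. Every resulting cut has a side that is such a set $A$ or a single vertex.
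\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:cond}]
Suppose that \IS{} can be solved in time $2^{ck^2}n^{O(1)}$ on the decompositions in question.

For the first item, take a formula with $v$ variables and $m$ clauses, and let $r=2$ and $d=\lceil\sqrt v\rceil$. Then $k=2d+1$ satisfies $k^2=4v+O(\sqrt v)$. By Lemmas~\ref{lem:sat} and~\ref{lem:width}, satisfiability is decided in time $2^{4cv+O(\sqrt v)}m^{O(1)}$. This contradicts CNF-SETH if $c<1/4$.

For the second item, name the vertices of an $N$-vertex graph by strings of $\ell=\lceil\log_2N\rceil$ bits. Let $r=3$ and $d=\lceil\sqrt{t\ell/3}\rceil$. Reserve room for $t/3$ names in each of $M_{12},M_{13},M_{23}$. For every two of these $t$ positions, and every pair of strings that does not name an edge, add the clause that forbids this pair at these positions. The formula has $O(t^2N^2)$ clauses and is satisfiable exactly when there is a $t$-clique. It is local because any two of the three matrices share an index. Now $k=3d+1$ satisfies $k^2=3t\ell+O(\sqrt{t\ell})$, and $G_\psi$ has $N^{2+o(1)}$ vertices for fixed $t$. The running time is $O(N^{3ct+b})$ with $b$ independent of $t$.
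\end{proof}

The unconditional bound needs no clauses.

\begin{lemma}\label{lem:trop}
Every tropical circuit for $H_{r,d}$ has at least $2^{\binom r2(d^2-8d)}$ gates.
\end{lemma}

\begin{proof}
Each gate \emph{produces} a family of multisets of vertices. The input $w_v$ produces $\{v\}$, and the constant produces $\emptyset$. A $\max$ gate produces everything that its arguments produce. A $+$ gate produces all sums of two multisets, one from each argument. The value of a gate is the largest weight of a multiset it produces.

Giving weight one to a single vertex, or to both ends of an edge, and zero elsewhere shows that the output produces only independent sets. Using the indicator of $I_M$ as the weights shows that it produces every $I_M$. For each $M$, fix a derivation tree of $I_M$. Each of its nodes produces a subset of $I_M$.

Say that a set \emph{holds} an arm if it meets more than $2/3$ of the cliques of that arm. The root of the derivation holds all arms, and its leaves hold none. Take a lowest node that holds at least two arms. It is an occurrence of a $+$ gate, and we assign $M$ to that gate. Let $J_1,J_2$ be the sets at its first and second child, and let $J_0=I_M\setminus(J_1\cup J_2)$. Neither $J_1$ nor $J_2$ holds two arms. Nor does $J_0$, since its complement in $I_M$ holds two of the at most three arms.

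Fix $i\ne j$. Call a set \emph{informed} if it meets at least $1/6$ of the cliques of $X_i$ or at least $1/6$ of the cliques of $X_j$. At least two of $J_0,J_1,J_2$ are informed, since otherwise one of them would hold both $X_i$ and $X_j$. We use the following observation.
\begin{quote}
If $I_M\cap I_{M'}$ is informed, then $M_{ij}+M'_{ij}$ has rank at most $2$.
\end{quote}
Indeed, the left or the right kernel of this matrix then has at least $2^d/6>2^{d-3}$ elements.

Let $M'$ be assigned to the same gate as $M$, with parts $J'_0,J'_1,J'_2$. For each $a\in\{0,1,2\}$, exchanging subderivations shows that the output produces the multiset obtained from $I_M$ by replacing $J_a$ with $J'_a$. This multiset is an independent set, so $|J_a'|\le|J_a|$. Summing over $a$ shows that equality holds. The new set is therefore a maximum independent set, and $J'_a$ meets the same cliques as $J_a$.

Choose $a\ne b$ such that $J_a$ and $J_b$ are informed, and let $I_{M''}$ result from replacing $J_a$ by $J'_a$. It shares the informed set $J_a'$ with $I_{M'}$ and the informed set $J_b$ with $I_M$. Applying the observation twice, $M_{ij}+M'_{ij}$ has rank at most $4$. There are at most $2^{8d}$ such matrices. As this holds for every pair $i<j$, at most $2^{8d\binom r2}$ of the $2^{d^2\binom r2}$ assignments are assigned to any one gate.
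\end{proof}

Take $d=\lfloor(k-1)/r\rfloor$. The graph $H_{r,d}$ has $O(2^k)$ vertices, and Lemmas~\ref{lem:width} and~\ref{lem:trop} give the lower bounds of Theorem~\ref{thm:main}.

\section{Dynamic Programming over Maximal Triples}\label{sec:dp}

Root the given decomposition of width $k\ge1$ so that each internal node has two children. We identify a node with the set $A$ of vertices below it. For $A\ne V(G)$, list $k$ columns, possibly with repetitions, that span the column space of the adjacency matrix between $A$ and $V(G)\setminus A$. For $v\in A$, let $p_A(v)\in\F^k$ be the entries of row $v$ in these columns. At the root, put $p_A=0$. Following~\cite{BTV}, we index tables by subspaces $U\subseteq\F^k$:
\[
T_A(U)=\max\Bigl\{\sum_{v\in I}w_v : I\subseteq A\text{ is independent and }p_A(I)\subseteq U\Bigr\}.
\]
The answer is any entry of the root table. At a leaf $\{v\}$, the entry is $w_v$ if $p_{\{v\}}(v)\in U$, and $0$ otherwise.

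Let $A$ have children $A_1,A_2$, and write $p_i=p_{A_i}$. For $i\in\{1,2\}$, the adjacency of $v\in A_i$ to any fixed vertex outside $A_i$ is a linear function of $p_i(v)$. Hence there are linear maps $L_i$ with $p_A(v)=L_ip_i(v)$ for all $v\in A_i$.

Let $P_i$ be the matrix with rows $p_i(v)$, and let $E$ be the adjacency matrix between $A_1$ and $A_2$. The columns of $E$ lie in the column space of $P_1$, and its rows lie in the row space of $P_2^T$. So $E=P_1BP_2^T$ for some matrix $B$. The \emph{triad of $A$} has $X_1=X_2=X_3=\F^k$ and
\[
\ip{x_1,x_2}=x_1^TBx_2,\qquad\ip{x_1,x_3}=L_1x_1\cdot x_3,\qquad\ip{x_2,x_3}=L_2x_2\cdot x_3
\]
for $x_i\in X_i$. It can be computed by Gaussian elimination.

\begin{lemma}\label{lem:rec}
Let $\mathcal F$ be a family of triples of this triad that contains all maximal triples. Let $S,W\subseteq\F^k$ be orthogonal complements under the dot product. Then
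\[
T_A(S)=\max\{T_{A_1}(U_1)+T_{A_2}(U_2):(U_1,U_2,U_3)\in\mathcal F,\ W\subseteq U_3\}.
\]
\end{lemma}

\begin{proof}
Take a triple on the right, and sets $I_1,I_2$ that attain the two table entries. Since $U_1\perp U_2$, their union is independent. Since $U_1,U_2\perp W$, its image under $p_A$ lies in $S$.

Conversely, let $I$ attain $T_A(S)$. The spans of $p_1(I\cap A_1)$ and $p_2(I\cap A_2)$ form a triple with $W$. Extend it to a maximal triple. The two entries for that triple sum to at least the weight of $I$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:cond}]
At each internal node, list the maximal triples by Corollary~\ref{cor:count}. For each subspace $W$, let $F_0(W)$ be the maximum of $T_{A_1}(U_1)+T_{A_2}(U_2)$ over the listed triples with $U_3=W$. We omit $F_0(W)$ if there is no such triple. Then compute, in order of decreasing dimension,
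\begin{equation}\label{eq:down}
F(W)=\max\Bigl\{F_0(W),\ \max_{x\notin W}F\bigl(W+\{0,x\}\bigr)\Bigr\}.
\end{equation}
By Lemma~\ref{lem:rec}, the values $F(W)$ are the entries of $T_A$. Evaluating~\eqref{eq:down} for all $W$ takes $2^{k^2/4+O(k)}$ operations, so the node costs $2^{k^2/3+O(k)}$ in total.

In a linear decomposition we have $A_2=\{v\}$. If $p_A(v)\notin S$, then $T_A(S)=T_{A_1}(L_1^{-1}S)$. Otherwise $T_A(S)$ is the larger of this value and
\[
w_v+T_{A_1}\bigl(L_1^{-1}S\cap p_2(v)^{\perp1}\bigr).
\]
The node therefore costs $2^{k^2/4+O(k)}$.

Both algorithms apply only $\max$ and $+$ to the weights, in an order that does not depend on them. They thus also give the required circuits.
\end{proof}

\section{Fast Matrix Multiplication}\label{sec:mm}

We now evaluate the formula of Lemma~\ref{lem:rec} without visiting every maximal triple. Fix a triad of dimension $k$ and a type $u$ of excess $s\ge0$. Fix also six nonnegative integers $c_{ij}$, $i\ne j$, such that
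\begin{equation}\label{eq:c}
c_{ij}+c_{lj}\le u_j-s-1\qquad\text{for every }j.
\end{equation}
Put $b_{ij}=c_{ij}c_{ji}$ and $b=b_{12}+b_{13}+b_{23}$.

\begin{definition}
A \emph{frame} for a triple $\tau$ of type $u$ consists of six lists $D_{ij}$, where $D_{ij}$ has $c_{ij}$ vectors of $X_i$, such that:
\begin{enumerate}
\item[(F1)] $D_{ij}\perp U_l$;
\item[(F2)] any two listed vectors from different spaces are orthogonal;
\item[(F3)] for every $j$, the $c_{ij}+c_{lj}$ functionals $\ip{y,\cdot}$ on $U_j$, for $y$ in $D_{ij}$ and in $D_{lj}$, are linearly independent.
\end{enumerate}
\end{definition}

Let $M$ range over the $2^b$ families of matrices $M_{ij}\in\F^{c_{ij}\times c_{ji}}$, $i\neq j$, with $M_{ji}=M_{ij}^T$. A frame $D$ defines linear maps $g_i^M:X_i\to X_i$ by
\[
g_i^M(x)=x+\sum_{j\ne i}\ \sum_{p,q}M_{ij}[p,q]\,\ip{x,D_{ji}[q]}\,D_{ij}[p].
\]
Let $U_i^M=g_i^M(U_i)$ and $\tau^M=(U_1^M,U_2^M,U_3^M)$. The \emph{block} of $(\tau,D)$ is the set of all $\tau^M$. The subspace $U_i^M$ depends only on $M_{ij}$ and $M_{il}$, which will turn a block into a matrix product.

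\begin{lemma}\label{lem:block}
The block of $(\tau,D)$ consists of $2^b$ distinct triples of type $u$. For each $M$, $D$ is a frame for $\tau^M$, and $(\tau^M,D)$ has the same block as $(\tau,D)$.
\end{lemma}

\begin{proof}
By (F2), $g_i^M$ preserves the product of any vector with any frame vector outside $X_i$. Hence $g_i^Mg_i^{M'}=g_i^{M+M'}$, and in particular $g_i^M$ is an involution. It also follows that (F1) and (F3) carry over to $\tau^M$.

Let $x\in U_i$ and $y\in U_j$. By (F1),
\begin{equation}\label{eq:cross}
\ip{g_i^M(x),y}=\sum_{p,q}M_{ij}[p,q]\,\ip{x,D_{ji}[q]}\,\ip{D_{ij}[p],y}=\ip{x,g_j^M(y)}.
\end{equation}
By (F2), $\ip{g_i^M(x)+x,\,g_j^M(y)+y}=0$. Expanding this and using~\eqref{eq:cross} and $x\perp y$ gives $g_i^M(x)\perp g_j^M(y)$. So $\tau^M$ is a triple.

If $\tau^M=\tau$, then~\eqref{eq:cross} vanishes for all $x\in U_i$ and $y\in U_j$, and (F3) gives $M_{ij}=0$. The composition rule now shows that the triples are distinct and that the blocks agree.
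\end{proof}

To find frames we need a fact about a single bilinear form.

\begin{lemma}\label{lem:form}
Let $P$ and $Q$ be subspaces of a common space, both of dimension at least $a+a'+1$, and let $\gamma:P\times Q\to\F$ be bilinear. Choose $a$ independent uniform samples from $P$, and let $P_0$ be their span. Then choose $a'$ independent uniform samples from $\{q\in Q:\gamma(P_0,q)=0\}$. With probability at least $2^{-3a-a'}$, the $a+a'$ vectors are linearly independent.
\end{lemma}

\begin{proof}
Choose a linear map $\iota:P\to Q$ that is the identity on $P\cap Q$ and whose image $Q_1$ has dimension at least $a+a'+1$. Define $\delta(p,p')=\gamma(p,\iota p')$ on $P\times P$, and let $\rho=\min\{a,\operatorname{rank}\delta\}$.

We claim that, with probability at least $2^{-3a}$, the first $a$ vectors are independent and $\delta$ has rank at least $\rho-1$ on $P_0\times P_0$. A nonzero bilinear form is nondegenerate on some subspace of dimension one or two: either $\delta(x,x)=1$ for some $x$, or the form is alternating and has a hyperbolic plane. Split off such a subspace and pass to its right orthogonal complement. This lowers the rank by exactly the dimension removed. Repeating the step gives a basis in which $\delta$ is block triangular, with invertible diagonal blocks of size at most two followed by a zero block. The first $a$ basis vectors have both claimed properties. These properties are certified by two nonzero minors, of degrees $a$ and at most $2a$ in the coordinates of the vectors. Lemma~\ref{lem:rm} proves the claim.

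Assume that this event occurs, and let $Q_0=\{q\in Q_1:\gamma(P_0,q)=0\}$. The form $\gamma$ has rank at most $\rho$ on $P_0\times Q_1$, so $\dim Q_0\ge a+a'+1-\rho$. The space $P_0\cap Q_0$ lies in the right kernel of $\delta$ on $P_0\times P_0$, so its dimension is at most $a-\rho+1$. Thus $\dim(P_0+Q_0)\ge a+a'$. Each of the last $a'$ vectors therefore avoids the span of all previous vectors with probability at least $1/2$.
\end{proof}

The next lemma shows that a random block covers triples essentially as often as its size allows.

\begin{lemma}\label{lem:cover}
There is a randomized polynomial-time procedure that either gives up or outputs a triple with a frame. Each maximal triple of type $u$ lies in the block of the output with probability at least $2^{b-\phi(u)-O(k)}$.
\end{lemma}

\begin{proof}
Run the procedure of Lemma~\ref{lem:sample}, and give up unless it returns a maximal triple $\tau$ of type $u$. Then choose a frame as follows.
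\begin{enumerate}
\item For each $j$, let $i<l$ be the other two indices. Draw the vectors of $D_{ij}$ independently and uniformly from $R_{ij}=U_l^{\perp i}$. Then draw those of $D_{lj}$ in the same way from $R_{lj}=(U_i\cup D_{ij})^{\perp l}$. Give up if (F3) fails.
\item For each $i$, add to each listed vector in $X_i$ a \emph{correction} from $U_i$. Choose the corrections uniformly among all choices for which (F2) holds.
\end{enumerate}
Corrections do not affect (F1) or (F3). Corrections from different spaces are orthogonal, so (F2) is a system of linear equations in them.

\emph{Step 2 has a solution.} For $i=1,2,3$ in turn, use (F3) to correct each listed vector in $X_i$ so that it becomes orthogonal to $D_{ji}$ and $D_{li}$. By (F1), round $i$ does not change any product with $D_{jl}$ or $D_{lj}$. Now consider two lists in $X_i$ and $X_j$. The pair $D_{il},D_{jl}$ is orthogonal after Step~1 and stays so. The pair $D_{il},D_{ji}$ becomes orthogonal in round $i$ and stays so, and the pair $D_{ij},D_{jl}$ is symmetric to it. The pair $D_{ij},D_{ji}$ becomes orthogonal in the later of rounds $i$ and $j$.

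\emph{Step 1 succeeds with probability $2^{-O(k)}$.} Fix $j$, and let $P$ and $Q$ be the spaces of functionals on $U_j$ induced by $U_l^{\perp i}$ and by $U_i^{\perp l}$. By maximality, $P\cong U_l^{\perp i}/U_i$ and $Q\cong U_i^{\perp l}/U_l$. Both have dimension at least $k-u_i-u_l=u_j-s$. The form between $X_i$ and $X_l$ descends to $P\times Q$. By~\eqref{eq:c}, Lemma~\ref{lem:form} applies. The choices for the three values of $j$ are independent.

\emph{Comparing triples in a block.} Let $\pi(\tau,D)$ be the probability that Steps 1 and 2, applied to a maximal triple $\tau$, return its frame $D$. We have shown that
\begin{equation}\label{eq:total}
\sum_D\pi(\tau,D)\ge2^{-O(k)}.
\end{equation}
Each space $R_{ij}$ contains $U_i$ and is unchanged by corrections. Step~1 must hit the right coset of $U_i$ for each vector, and Step~2 must then pick the right solution. Hence
\begin{equation}\label{eq:pi}
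\pi(\tau,D)=\frac1{Z(\tau,D)}\prod_{i\ne j}\Bigl(\frac{2^{u_i}}{|R_{ij}(\tau,D)|}\Bigr)^{c_{ij}},
\end{equation}
where $Z(\tau,D)$ is the number of ways to correct $D$ while keeping (F2). The equations counted by $Z$ involve the corrections only through their products with frame vectors. The bijections $g_i^M:U_i\to U_i^M$ preserve these products, so $Z(\tau^M,D)=Z(\tau,D)$.

Consider the six spaces $R_{ij}(\tau^M,D)$ and the three spaces $(U_j^M\cup U_l^M)^{\perp i}$. Each is the kernel of a matrix with $k$ columns whose entries are affine functions of $M$. In each matrix, choose a largest minor that is nonzero at $M=0$. The product of these minors has degree at most $9k$. By Lemma~\ref{lem:rm}, there are at least $2^{b-9k}$ values of $M$ for which none of the nine spaces is larger than at $M=0$. For each such $M$, the triple $\tau^M$ is maximal, and~\eqref{eq:pi} gives $\pi(\tau^M,D)\ge\pi(\tau,D)$.

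\emph{Coverage.} Fix a maximal triple $\tau$ of type $u$. As $D$ ranges over its frames and $M$ over the values just found, the pairs $(\tau^M,D)$ are distinct. By Lemma~\ref{lem:block}, the block of each pair contains $\tau$. By Lemma~\ref{lem:sample} and~\eqref{eq:total}, the procedure outputs one of these pairs with probability at least
\[
\sum_D2^{b-9k}\cdot2^{-\phi(u)-O(k)}\,\pi(\tau,D)\ge2^{b-\phi(u)-O(k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
We run the algorithm of Section~\ref{sec:dp} with unit weights, but compute $F_0$ from a random family $\mathcal F$ of triples. The $O(k^3)$ types with $s\geq0$ are handled separately. Recall the quantities $h\le k$ and $\Delta$ from Section~\ref{sec:triples}.

Suppose first that $h<2\Delta+12$. Then $\phi(u)\le k^2/4+h^2/48+O(k)$, which is within the claimed exponent because $\omega\ge2$. We draw $2^{\phi(u)+O(k)}\log n$ samples using Lemma~\ref{lem:sample} and process the resulting triples one at a time.

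Suppose now that $h\ge2\Delta+12$, so that $h=k-2s$. Set
\[
c_{ij}=\Bigl\lfloor\frac h6+\frac{u_j-u_i}{3}\Bigr\rfloor-1 .
\]
These numbers are positive. They satisfy~\eqref{eq:c}, because $h/3+(2u_j-u_i-u_l)/3=u_j-s$. Moreover,
\[
b_0:=\min\{b_{12},b_{13},b_{23}\}\ge\frac{h^2-4\Delta^2}{36}-O(k).
\]
We draw $2^{\phi(u)-b+O(k)}\log n$ blocks using Lemma~\ref{lem:cover}. For each block, and all $M_{13}$ and $M_{23}$, we compute
\[
\max_{M_{12}}\ \bigl(T_{A_1}(U_1^M)+T_{A_2}(U_2^M)\bigr)
\]
and use this value to update $F_0(U_3^M)$. The first summand depends only on $(M_{13},M_{12})$ and the second only on $(M_{12},M_{23})$. So this is the $(\max,+)$ product of a $2^{b_{13}}\times2^{b_{12}}$ matrix and a $2^{b_{12}}\times2^{b_{23}}$ matrix.

The entries lie in $\{0,\dots,n\}$, so the product reduces to $(n+1)^2$ Boolean products. Cutting the matrices into squares of side $2^{b_0}$, we compute it in time $2^{b-(3-\omega)b_0}(kn)^{O(1)}$. This also covers filling in the matrices and updating $F_0$, since $3-\omega\le1$. Up to $O(k)$, the exponent of the total time for this type is at most
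\[
\frac{k^2}4+\frac{h^2}{12}-\frac{\Delta^2}4-(3-\omega)\frac{h^2-4\Delta^2}{36}
=\frac{k^2}4+\frac{\omega h^2}{36}-\Bigl(\frac14-\frac{3-\omega}9\Bigr)\Delta^2
\le\Bigl(\frac14+\frac\omega{36}\Bigr)k^2 .
\]

There are $O(n)$ nodes, each with at most $2^{k^2/3+O(k)}$ maximal triples. Choose the constants in the numbers of samples large enough. A union bound then shows that, with probability at least $2/3$, the family $\mathcal F$ contains all maximal triples at every node. In that case Lemma~\ref{lem:rec} and~\eqref{eq:down} give the correct tables.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

For pure dynamic programming, the exponent of \WIS{} is $k^2/3$ on rank-width and $k^2/4$ on linear rank-width, up to $O(k)$. For arbitrary algorithms on a given linear decomposition, the constant is $1/4$ under CNF-SETH.

The main remaining question is whether a given rank decomposition admits a $2^{(1/4+o(1))k^2}n^{O(1)}$ time algorithm. Our three-arm construction is no obstacle. Its assignments form a single matrix product of side about $2^{k^2/9}$, and matrix multiplication exponent $9/4$ turns this into exactly the constant $1/4$. The difficulty lies with general forms, for which we only found blocks of side $2^{k^2/36}$. It would also be interesting to derandomize Theorem~\ref{thm:mm}, and to determine the constants for \textsc{Dominating Set} and \textsc{Feedback Vertex Set}.

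\begin{thebibliography}{99}

\bibitem{ABV} A.~Abboud, A.~Backurs, and V.~Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. \emph{SIAM J. Comput.}, 47(6), 2018.

\bibitem{BKN} B.~Bergougnoux, T.~Korhonen, and J.~Nederlof. Tight lower bounds for problems parameterized by rank-width. In \emph{STACS}, 2023. arXiv:2210.02117.

\bibitem{BTV} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. $H$-join decomposable graphs and algorithms with runtime single exponential in rankwidth. \emph{Discret. Appl. Math.}, 158(7):809--819, 2010.

\bibitem{ETH2} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

\bibitem{Dorn} F.~Dorn. Dynamic programming and fast matrix multiplication. In \emph{ESA}, 2006.

\bibitem{JS} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM}, 29(3):874--897, 1982.

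\bibitem{KN} K.~Kluk and J.~Nederlof. Lower bounds on pure dynamic programming for connectivity problems on graphs of bounded path-width. arXiv:2512.23121, 2025.

\bibitem{Kor} T.~Korhonen. Lower bounds on dynamic programming for maximum weight independent set. In \emph{ICALP}, 2021. arXiv:2102.06901.

\bibitem{After} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{Li} B.~Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175, 2026.

\bibitem{LM} C.~Liu and B.~Meng. Lower bounds for domination-type problems parameterized by rank-width. arXiv:2608.18854, 2026.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}, Chapter 13. North-Holland, 1977.

\bibitem{Mol} H.~Molter. Running-time lower bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$. arXiv:2611.26080, 2026.

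\bibitem{NP} J.~Ne\v{s}et\v{r}il and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.}, 26(2):415--419, 1985.

\bibitem{ETH1} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.

\bibitem{MM} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Comb. Theory, Ser. B}, 96(4):514--528, 2006.

\bibitem{PW} S.~A. Perles and O.~Weinstein. A fast algorithm for subspace convolution. arXiv:2611.13134, 2026.

\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J. Comput.}, 6(3):505--517, 1977.

\bibitem{Wil} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.}, 348(2--3):357--365, 2005.

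\end{thebibliography}

\end{document}
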